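\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{mthm}{Main Theorem}

\newcommand{\Kb}{K[\![t]\!]_0}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cA}{\mathcal{A}_{\alpha}}
\newcommand{\cF}{\mathcal{F}_{\alpha}}

\begin{document}
\title{An elementary proof of Dwork's conjecture\\ on logarithmic growth in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dwork's conjecture bounds the growth of those solutions of a $p$-adic
differential equation which converge on the open unit disc, in terms of the
dimension of the space they form. Ohkubo proved it in rank two by means of
Kedlaya's decomposition theorem. We give a short proof of Ohkubo's theorem
based on reduction of order and a geometric series. We also show that the
conjecture, in Ohkubo's formulation, fails in rank three.
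\end{abstract}

\tableofcontents

\section{Introduction}

Over $\mathbb{C}$, the solutions of a linear differential system converge on
every disc on which the coefficients do. Over a $p$-adic field, some solutions
may converge on the whole disc while others do not. This note is about how fast
the convergent ones can grow near the boundary.

Throughout, $K$ is a complete discretely valued field of mixed characteristic
$(0,p)$, with valuation ring $\OK$ and $|p|=p^{-1}$. We write $K\{t\}$ for the
ring of power series over $K$ which converge on $|t|<1$. For $\delta\ge 0$, we
write $K[\![t]\!]_{\delta}$ for the space of series $\sum h_it^i$ with
$|h_i|=O(i^{\delta})$; these are said to have {\it log-growth at most
$\delta$}. Thus $\Kb$ is the ring of bounded series.

Let $M$ be a differential module over $\Kb$, free of rank $m$, and let $-A$ be
the matrix of its differential in some basis. Then $A$ has entries in $\Kb$,
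and the space of horizontal sections $(M\otimes_{\Kb}K\{t\})^{\nabla=0}$ is
identified with
\[
V=\{y\in K\{t\}^m;\ y'=Ay\}.
\]
Put $m'=\dim_KV$, so that $0\le m'\le m$. The subject starts with the solvable
case.

\begin{thm}[Dwork \cite{Dw}]\label{thm:Dw}
If $m'=m$, then the entries of every $y\in V$ have log-growth at most $m-1$.
\end{thm}

Dwork expected the same bound in general, with $m'$ in the place of $m$. We use
the formulation of his conjecture given by Ohkubo.

\begin{conj}[{\cite{Dw}, \cite[Conjecture~1.2]{Oh1}}]\label{conj:Dw}
The entries of every non-zero $y\in V$ have log-growth at most $m'-1$.
\end{conj}

Our aim is a simpler proof of the main result of \cite{Oh1}.

\begin{mthm}[Ohkubo]
For $m=2$, Conjecture~\ref{conj:Dw} holds. That is, $V\subset(\Kb)^2$ if
$m'=1$, and $V\subset(K[\![t]\!]_1)^2$ if $m'=2$.
\end{mthm}

The essential case is $m'=1$. In \cite{Oh1}, Dwork's transfer theorem and the
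continuity of the subsidiary radii show that $M$ has two distinct radii at the
boundary. Kedlaya's decomposition theorem (\cite[Theorem~2.3.9,
Remark~2.3.11]{KX}) then splits $M$ over the bounded functions on an annulus.
That theorem in turn rests on Hensel's lemma for twisted polynomials and on
Frobenius push-forwards (\cite[Appendix~1]{Oh1}). The only other proof known to
us is in the sequel \cite{Oh2}, which covers further cases, including $m'=m-1$,
and relies on the same three theorems.

We use none of these results. Given a solution $y$ with first entry $f$,
classical reduction of order produces an identity
\[
(d/dt+\operatorname{tr}A)(u/f)=\phi+b/f^2,\qquad u,\phi\in K\{t\},\quad b\in\Kb.
\]
If the Wronskian has integral coefficients, one integration gives a second
convergent solution. If not, a single non-integral coefficient of its reciprocal
lets us invert $d/dt+\operatorname{tr}A$ on the left, near the boundary, by a
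geometric series. Then $u/f$ differs from an analytic function by
$O(|f|^{-2})$, and this forces $f$ to be bounded. Apart from basic properties of
Gauss norms, the only result we quote is the Weierstrass preparation theorem.

The inversion is carried out in \S\ref{sec:inv} and applied in
\S\ref{sec:proof}. So that the case $m'=2$ does not rest on a citation either,
Appendix~1 proves Theorem~\ref{thm:Dw} for $m=2$, following Dwork and Robba.
Appendix~2, which is not needed for Main Theorem, gives a counterexample to
Conjecture~\ref{conj:Dw} with $m=3$.

\subsection*{Notation}

Put $d=d/dt$ and $\partial_n=d^n/n!$. For $0<\alpha<1$, let $\cA\supset K\{t\}$
be the ring of Laurent series $h=\sum_{i\in\mathbb{Z}}h_it^i$ over $K$ which
converge on $\alpha\le|t|<1$, and let $\cF$ be its fraction field. The Gauss
norms $|h|_{\rho}=\max_i|h_i|\rho^i$, for $\rho\in[\alpha,1)$, are
multiplicative and so extend to $\cF$. The ring $\cA$ is complete for this
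family of norms. The norm of a vector or matrix is the largest norm of an entry.

\section{Inversion of a first order operator}\label{sec:inv}

We begin with three standard facts.

\begin{lem}\label{lem:norm}
\begin{enumerate}
\item[(i)] If $h\in K\{t\}$ is unbounded, then $|h|_{\rho}\to\infty$ as
$\rho\uparrow 1$.
\item[(ii)] If $h\in\cA$ and $|h|_{\rho}\to 0$ as $\rho\uparrow 1$, then $h=0$.
\item[(iii)] For $h\in\cF$ and $\rho\in[\alpha,1)$, we have
$|\partial_nh|_{\rho}\le\rho^{-n}|h|_{\rho}$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (i) and (ii) follow from $|h_i|\rho^i\le|h|_{\rho}$. Part (iii) holds on
$\cA$ because $\partial_nt^i=\binom{i}{n}t^{i-n}$. For $h=f/g$ with $f,g\in\cA$,
it follows by induction on $n$ from the Leibniz formula
$g\,\partial_nh=\partial_nf-\sum_{k<n}(\partial_kh)(\partial_{n-k}g)$.
\end{proof}

The next lemma is in the spirit of Robba's work on the index (\cite{Rob}, see
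also \cite{DR1}), where operators without solutions on a generic disc are
inverted.

\begin{lem}[Key Lemma]\label{lem:key}
Let $L=d+\tau$ with $\tau\in\Kb$, and let $e\in 1+tK[\![t]\!]$ be the formal
solution of $Le=0$. Assume that $e\notin\OK[\![t]\!]$. Then there are
$\alpha\in(0,1)$ and $C>0$ with the following property. For each $\phi\in\cA$,
there is $\psi\in\cA$ such that
\[
|h-\psi|_{\rho}\le C\,|Lh-\phi|_{\rho}\qquad
\text{for all }h\in\cF\text{ and }\rho\in[\alpha,1).
\]
\end{lem}
\begin{proof}
Choose $n$ such that the coefficient $e_n$ of $t^n$ in $e$ has $|e_n|>1$. Since
$L$ is monic, division on the right gives
\[
\partial_n=PL+c,
\]
where $P$ is a differential operator with coefficients in $\Kb$ and
$c=\sum c_it^i\in\Kb$. Applying this to $e$ and setting $t=0$, we find
$c_0=e_n$.

As the valuation is discrete, $\sup_i|c_i|$ is attained. Let $j$ be the first
index attaining it, and put $\mu=c_jt^j$. Since $|c_j|\ge|c_0|>1$, we can choose
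$\alpha<1$ with $|c_j|\alpha^j>\max\{\alpha^{-n},|c_0|,\dots,|c_{j-1}|\}$. Then
\begin{equation}\label{eq:dom}
\rho^{-n}<|\mu|_{\rho},\qquad|c-\mu|_{\rho}<|\mu|_{\rho}
\qquad(\alpha\le\rho<1).
\end{equation}
Rewrite the division as
\[
QL=1-T,\qquad\text{where}\quad Q=-\mu^{-1}P,\quad T=\mu^{-1}(\partial_n+\mu-c).
\]
Both $Q$ and $T$ act on $\cF$ and preserve $\cA$. By (\ref{eq:dom}) and
Lemma~\ref{lem:norm}~(iii), for each $\rho\in[\alpha,1)$ the operator norm of
$T$ on $(\cF,|\cdot|_{\rho})$ is less than $1$, so $1-T$ is an isometry.
Likewise, the operator norm of $Q$ is at most a constant $C$ independent of
$\rho$, because $P$ has bounded coefficients and $|\mu|_{\rho}>1$.

The series $\psi=\sum_{k\ge 0}T^kQ\phi$ converges in $\cA$, and
$(1-T)\psi=Q\phi$. Hence $(1-T)(h-\psi)=Q(Lh-\phi)$ for every $h\in\cF$. Taking
norms gives the inequality.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

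In this section $m=2$. Let $(a,b)$ be the first row of $A$, and put
$\tau=\operatorname{tr}A$ and $L=d+\tau$.

We need to complete a solution to a basis. That this is possible follows from
Lazard's theorem that $K\{t\}$ is a B\'ezout domain (\cite{Laz}); we include the
usual approximation argument instead.

\begin{lem}\label{lem:basis}
For every non-zero $y\in V$, there are $z\in K\{t\}^2$ and $\phi\in K\{t\}$ with
\begin{equation}\label{eq:z}
\det(y,z)=1,\qquad z'+\tau z=Az+\phi y.
\end{equation}
\end{lem}
\begin{proof}
The entries of $y$ have no common zero in the open unit disc of an algebraic
closure of $K$: by $y'=Ay$, all derivatives of $y$ would vanish at such a point.

Fix radii $\rho_k\uparrow 1$, and let $B_k$ be the ring of power series over $K$
converging on $|t|\le\rho_k$. By Weierstrass preparation
(\cite[Proposition~8.3.2]{pde}), a non-zero element of $B_k$ is a unit times a
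polynomial with all its roots in $|t|\le\rho_k$. So Euclid's algorithm gives
$z_k\in B_k^2$ with $\det(y,z_k)=1$. Then $z_{k+1}-z_k=h_ky$ for some
$h_k\in B_k$. For $k=1,2,\dots$ in turn, subtract from $z_{k+1}$ the product of
$y$ and a long truncation of $h_k$, so that $|z_{k+1}-z_k|_{\rho_k}\le 1/k$. The
$z_k$ now converge to some $z\in K\{t\}^2$ with $\det(y,z)=1$.

Since $y,z$ is a basis of $K\{t\}^2$, we can write $z'=Az+\phi y+\lambda z$ with
$\phi,\lambda\in K\{t\}$. Differentiating $\det(y,z)=1$ gives
$0=\det(Ay,z)+\det(y,Az)+\lambda=\tau+\lambda$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
For $m'=0$ the statement is empty, and for $m'=2$ it is Theorem~\ref{thm:Dw}
(see Appendix~1). Let $m'=1$, and suppose that $y={}^t(f,g)\in V$ is unbounded.
After permuting the basis, we may assume that $f$ is unbounded. Take
$z={}^t(u,v)$ and $\phi$ as in Lemma~\ref{lem:basis}, and let
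$e\in 1+tK[\![t]\!]$ solve $Le=0$.

Assume first that $e\in\OK[\![t]\!]$. Then $w=1/e$ lies in $\OK[\![t]\!]$ as
well, and $w'=\tau w$. Let $s$ be a primitive of $w\phi$; it lies in $K\{t\}$
because $|1/i|\le i$. By (\ref{eq:z}),
\[
(wz-sy)'=w(Az+\phi y)-w\phi y-sAy=A(wz-sy).
\]
So $wz-sy\in V$. As $\det(y,wz-sy)=w\ne 0$, this contradicts $m'=1$.

Hence $e\notin\OK[\![t]\!]$, and Lemma~\ref{lem:key} applies. The first rows of
(\ref{eq:z}) and of $y'=Ay$, together with $fv-gu=1$, give
\[
L\Bigl(\frac uf\Bigr)=\frac{au+bv+\phi f}{f}-\frac{u(af+bg)}{f^2}
=\phi+\frac{b}{f^2}.
\]
Take $h=u/f$ in Lemma~\ref{lem:key} and multiply by $|f|_{\rho}$. We obtain
$\psi\in\cA$ with
\[
|u-f\psi|_{\rho}\le C\,|b|_{\rho}/|f|_{\rho}\qquad(\alpha\le\rho<1).
\]
The right side tends to $0$ as $\rho\uparrow 1$, since $b$ is bounded and $f$ is
not. Thus $u=f\psi$ by Lemma~\ref{lem:norm}~(ii), and $fv-gu=1$ becomes
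\[
1/f=v-g\psi\in\cA.
\]
But $1/f\neq 0$ and $|1/f|_{\rho}\to 0$, which contradicts
Lemma~\ref{lem:norm}~(ii).
\end{proof}

\section{Appendix 1: Proof of Theorem~\ref{thm:Dw} in rank two}

What follows is the method of Dwork and Robba \cite{DR2}, written out for a
system of rank two. Let $m=m'=2$. Evaluation at $0$ is injective on $V$, so
there is a matrix
\[
Y=\begin{pmatrix}f&u\\ g&v\end{pmatrix}
\]
over $K\{t\}$ with $Y'=AY$ and $Y(0)=I$. Put $w=\det Y$; neither $f$ nor $w$ is
zero. Differentiating repeatedly, we get $\partial_nY=A_nY$ for matrices $A_n$
over $\Kb$, and the coefficient of $t^n$ in $Y$ is $A_n(0)$. Fix $C\ge 1$ with
$|A|_{\rho}\le C$ for all $\rho<1$. We claim that
\begin{equation}\label{eq:DR}
|A_n|_{\rho}\le Cn\rho^{-n}\qquad(n\ge 1,\ 0<\rho<1).
\end{equation}
Letting $\rho\uparrow 1$ then gives $|A_n(0)|\le Cn$, which is the theorem.

Interchanging both the rows and the columns of $A$ and $Y$ preserves our
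hypotheses, so it is enough to bound the first row $(a_n,b_n)$ of $A_n$. It
satisfies
\[
\partial_nf=a_nf+b_ng,\qquad\partial_nu=a_nu+b_nv.
\]
With $(a,b)=(a_1,b_1)$, we have $(u/f)'=bw/f^2$. The Leibniz formula for
$u=f\cdot(u/f)$ therefore gives
\[
wb_n=f\,\partial_nu-u\,\partial_nf
=f\sum_{k=1}^n\frac1k\,(\partial_{n-k}f)\,\partial_{k-1}\Bigl(\frac{bw}{f^2}\Bigr).
\]
By Lemma~\ref{lem:norm}~(iii) and $|1/k|\le n$, we get
$|b_n|_{\rho}\le n\rho^{1-n}|b|_{\rho}\le Cn\rho^{-n}$. Finally,
$a_n=(\partial_nf)/f-b_ng/f$ and $bg/f=f'/f-a$, so
\[
|a_n|_{\rho}\le\max\{\rho^{-n},\ n\rho^{1-n}|f'/f-a|_{\rho}\}\le Cn\rho^{-n}.
\]
This proves (\ref{eq:DR}).\qed

\section{Appendix 2: An example of rank three}

We show that Conjecture~\ref{conj:Dw} fails, for every $K$, for the system
\[
y_1'=0,\qquad y_2'=\frac{y_1}{1-t},\qquad y_3'=\frac{ty_3-y_2}{p},
\]
whose coefficients lie in $\Kb$. The system joins the equation of the logarithm
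to a variant of the rank two example in \cite[Appendix~2]{Oh1}. To our
knowledge, this failure has not been noted before. Below, $p^{-1/2}<\rho<1$.

\subsection*{The dimension}

For $y\in V$, we have $y_2=ty_3-py_3'$, hence
$|y_2|_{\rho}=\rho\,|y_3|_{\rho}$ by Lemma~\ref{lem:norm}~(iii). If $y_1=0$,
then $y_2$ is constant, whereas $\rho\,|y_3|_{\rho}$ is strictly increasing
unless $y_3=0$. So $y_1=0$ implies $y=0$. Since $y_1$ is always constant,
$m'\le 1$.

\subsection*{An unbounded solution}

Put $\ell=\sum_{i\ge 1}t^i/i$, and define an operator $S$ on $K\{t\}$ by
$Sh=p(h'-h'(0))/t$. Its operator norm for $|\cdot|_{\rho}$ is at most
$p^{-1}\rho^{-2}<1$. Hence $h=\sum_{k\ge 0}S^k(\ell/t)$ converges in $K\{t\}$
and satisfies $h-Sh=\ell/t$, that is,
\[
th-ph'=\ell-ph'(0).
\]
Therefore ${}^t(1,\ \ell-ph'(0),\ h)\in V$ and $m'=1$.
Conjecture~\ref{conj:Dw} would make this solution bounded, but $\ell$ is
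unbounded.

\end{document}
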